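\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\pta}{\p_t^\alpha}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OT}{\Omega_T}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title[Time-Fractional Cahn--Hilliard Equation with Variable Mobility]{Time-Fractional Cahn--Hilliard Equation with Variable Mobility:\\ Continuity, Uniqueness, and Non-Uniqueness}
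\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cahn--Hilliard equation with a concentration-dependent mobility and a time derivative of order $\alpha\in(0,1]$, and we determine the space dimensions in which its weak solutions are unique. In every dimension, weak solutions are continuous in time with values in $H^1$. In one and two dimensions they are unique for every positive, bounded Lipschitz mobility. In three dimensions uniqueness fails, even for the classical order $\alpha=1$. Given the domain and the potential, each mobility in a uniformly open and dense set admits two bounded solutions with the same initial datum and no source term. The example extends to higher dimensions and to degenerate mobilities. We also find the exact integrability of the chemical potential that restores uniqueness of bounded solutions in three dimensions, namely $L^{8/(3\alpha)}(0,T;H^1)$.
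\end{abstract}

\maketitle

\section{Introduction}

Phase separation in binary mixtures is commonly described by the Cahn--Hilliard equation \cite{CH}. Its mass flux is driven by the gradient of a chemical potential and weighted by a mobility, which usually depends on the concentration. If the flux has a memory of power-law type, the time derivative becomes a Caputo derivative of order $\alpha\in(0,1)$. This model was derived and analyzed by Fritz, Rajendran and Wohlmuth \cite{FRW}.

Their main theorem \cite[Theorem 1]{FRW} provides weak solutions for every positive, bounded and continuous mobility. It gives uniqueness only for a constant mobility, and continuity in time, with values in $L^2$, only for $\alpha>\frac12$. They also construct solutions for degenerate mobilities and list the uniqueness of these as an open problem. The constant-mobility equation was studied further in \cite{AK}. Time-fractional gradient flows in a fixed Hilbert space were treated in \cite{Akagi,AN,FKW,LS}, and their energy need not be monotone \cite{Fritz}. A variable mobility makes the metric depend on the solution, and we know of no uniqueness theorem for the resulting equation when $\alpha<1$.

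More is known for $\alpha=1$. Existence goes back to Elliott and Garcke \cite{EG}. Uniqueness under additional regularity was proved in \cite{BB,BEHL}. Conti, Galimberti, Gatti and Giorgini \cite{CGGG} proved that weak solutions are unique in two dimensions, for positive mobilities of class $C^2$ and the logarithmic potential. Questions about Lipschitz mobilities and higher dimensions are raised in \cite{ES}, and to our knowledge the three-dimensional problem has remained open. Non-uniqueness is known for thin-film equations \cite{BBD}, where it is caused by the degeneracy.

We show that the answer depends on the dimension $d$ in the same way for all $\alpha\in(0,1]$. For $d\le2$, uniqueness holds for Lipschitz mobilities. For $d\ge3$ it fails, even for smooth mobilities that are uniformly close to a constant. The counterexample starts from a datum that is homogeneous of degree zero near one point. Scale-invariant data are a familiar route to non-uniqueness, see \cite{JS} for the Navier--Stokes equations and \cite{GGM} for the harmonic map flow. Our mechanism uses the absence of a maximum principle. The constant-mobility solution overshoots, and the flux does not vanish at its maximum. A small change of the mobility just above the maximal value is invisible to this solution, but it sustains a second, slightly higher one.

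In Section~\ref{S:model} we fix the model and the notion of solution. Section~\ref{S:prelim} collects the tools, among them a fractional chain inequality with a defect measure. In Section~\ref{S:uniq} we prove continuity in $H^1$ for all orders and dimensions (Theorem~\ref{T:cont}). We then prove uniqueness for $d\le2$ and a uniqueness criterion for $d=3$ (Theorem~\ref{T:uniq}). Section~\ref{S:non} contains the counterexample (Theorem~\ref{T:non}), which shows that both the restriction on the dimension and the exponent in the criterion are optimal.

\section{The Model and its Weak Solutions}\label{S:model}

Let $g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ and let $*$ denote convolution in time on $(0,t)$. We say that $\pta u=w$ with initial value $u_0$ if
\[
u=u_0+g_\alpha*w .
\]
For $\alpha<1$ this is the Caputo derivative as used in \cite{FRW}, and for $\alpha=1$ it is the usual derivative. On $\OT=\Omega\times(0,T)$ we consider
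\begin{equation}\label{E:CH}
\pta\phi=\div(m(\phi)\nabla\mu)+f,\qquad \mu=\Psi'(\phi)-\eps^2\Delta\phi,
\end{equation}
with initial value $\phi_0$ and homogeneous Neumann conditions for $\phi$ and $\mu$. The free energy is $\E(\phi)=\int_\Omega\Psi(\phi)+\frac{\eps^2}{2}|\nabla\phi|^2\dd x$. We write $H=L^2(\Omega)$ and $V=H^1(\Omega)$. The following hypotheses are those of \cite{FRW}, without the normalization of $\Psi$ at zero and with $d=1$ and $\alpha=1$ included.

\begin{assumption}\label{A}~
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\Omega\subset\R^d$ is a bounded $C^{1,1}$-domain, $T,\eps>0$, and $\alpha\in(0,1]$.
\item $f\in L^\infty(0,T;H)$, $\phi_0\in V$, and $\Psi(\phi_0)\in L^1(\Omega)$.
\item $m\in C^0(\R)$ and $0<M_0\le m\le M_\infty<\infty$.
\item $\Psi\in C^1(\R)$ is nonnegative, $\Psi'$ is locally Lipschitz, $\Psi''\ge-C_\Psi$, and $|\Psi'|\le C_\Psi(1+\Psi)$.
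\end{enumerate}
\end{assumption}

A \emph{weak solution} is a pair $\phi\in L^\infty(0,T;V)$, $\mu\in L^2(0,T;V)$ such that $\pta\phi\in L^2(0,T;V')$ with initial value $\phi_0$ and, for a.e.\ $t$, we have $\Psi'(\phi(t))\in L^1(\Omega)$ and
\begin{equation}\label{E:weak}
\begin{aligned}
\langle\pta\phi,\zeta\rangle_V+(m(\phi)\nabla\mu,\nabla\zeta)_H&=(f,\zeta)_H&&\text{for all }\zeta\in V,\\
(\Psi'(\phi),\zeta)_H+\eps^2(\nabla\phi,\nabla\zeta)_H&=(\mu,\zeta)_H&&\text{for all }\zeta\in V\cap L^\infty(\Omega).
\end{aligned}
\end{equation}
For existence we refer to \cite{FRW,EG}; our proofs do not use it.

\section{Analytical Preliminaries}\label{S:prelim}

We use $W^{2,q}$-regularity for the Neumann problem on $C^{1,1}$-domains \cite{Grisvard} and the following Agmon and Gagliardo--Nirenberg inequalities. If $d\le2$, then
\begin{equation}\label{E:GN2}
\|v\|_{L^\infty}^2+\|v\|_V^2\le C\|v\|_H\|v\|_{H^2},\qquad \|\nabla v\|_{L^4}^2\le C\|v\|_V\|v\|_{H^2}.
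\end{equation}
If $d=3$, then
\begin{equation}\label{E:GN3}
\begin{gathered}
\|v\|_{L^\infty}^2\le C\|v\|_V\|v\|_{H^2},\qquad \|\nabla v\|_{L^{12}}^2\le C\|v\|_{L^\infty}\|v\|_{W^{2,6}},\\
\|v\|_{L^\infty}\|\nabla v\|_H+\|\nabla v\|_{L^{12/5}}^2\le C\|v\|_H^{3/4}\|v\|_{H^2}^{5/4}.
\end{gathered}
\end{equation}

Let $E_\alpha$ be the Mittag-Leffler function and put $e_\alpha(z)=E_{\alpha,\alpha}(-z)=\alpha E_\alpha'(-z)$. We recall from \cite{GKMR,Podlubny} that $e_\alpha>0$ on $[0,\infty)$, and that $t^{\alpha-1}e_\alpha(\lambda t^\alpha)$ has the Laplace transform $(s^\alpha+\lambda)^{-1}$. The function $E_\alpha(-\lambda t^\alpha)$ solves $\pta u=-\lambda u$ with initial value $1$. The bound $|E_\alpha(-z)|\le C(1+|z|)^{-1}$ for $|\arg z|\le\pi/3$ and Cauchy's estimates give
\begin{equation}\label{E:ML}
|E_\alpha^{(k)}(-z)|\le C_k(1+|z|)^{-1-k}\qquad\text{for }|\arg z|\le\pi/4,\ k\ge0 .
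\end{equation}
The fractional Gr\"onwall inequality \cite{YGD} states that a nonnegative $y\in L^1(0,T)$ with $y\le c_1+c_2\,g_\alpha*y$ satisfies $y\le c_1E_\alpha(c_2T^\alpha)$.

The next result is a variant of the chain inequalities in \cite{Akagi,AN,FRW,VZ} and is proved by the same Yosida approximation. We record that the defect is a fractional integral of a measure. For a measure $\pi$ we set $(g_\alpha*\pi)(t)=\int_{[0,t)}g_\alpha(t-s)\dd\pi(s)$.

\begin{proposition}[Chain inequality with defect measure]\label{P:chain}
Let $u=u_0+g_\alpha*w$ with $u_0\in V'$ and $w\in L^2(0,T;V')$. Let $\xi\in L^2(0,T;V)$, $y\in L^1(0,T)$ and $y_0\in\R$ satisfy
\[
y(t)-y_0\le\langle u(t)-u_0,\xi(t)\rangle_V,\qquad y(t)-y(s)\le\langle u(t)-u(s),\xi(t)\rangle_V
\]
for a.e.\ $t$ and $s$. Then there is a nonnegative Radon measure $\pi$ on $[0,T)$ such that
\[
y+g_\alpha*\pi=y_0+g_\alpha*\langle w,\xi\rangle_V\qquad\text{a.e.\ in }(0,T).
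\]
\end{proposition}

\begin{proof}
The kernels $k_n(t)=nt^{\alpha-1}e_\alpha(nt^\alpha)$ are rescalings of one probability density on $(0,\infty)$. They form an approximate identity and satisfy $k_n=n(g_\alpha-k_n*g_\alpha)$. Hence
\[
(k_n*w)(t)=n\Big(1-\int_0^tk_n\dd s\Big)(u(t)-u_0)+n\int_0^tk_n(t-s)(u(t)-u(s))\dd s .
\]
With $Y=y-y_0$, the hypotheses give $F_n:=\langle k_n*w,\xi\rangle_V-n(Y-k_n*Y)\ge0$. Convolution with $g_\alpha$ yields
\[
k_n*Y+g_\alpha*F_n=g_\alpha*\langle k_n*w,\xi\rangle_V .
\]
The first and last terms converge in $L^1(0,T)$. Therefore $\int_0^Tg_{1+\alpha}(T-s)F_n(s)\dd s$ is bounded, and a subsequence of $F_n$ converges vaguely on $[0,T)$ to a measure $\pi\ge0$. We test the identity with functions in $C_c(0,T)$ and pass to the limit.
\end{proof}

\section{Analysis: Continuity and Uniqueness}\label{S:uniq}

\subsection{Continuity in time}
For $\alpha<1$, a bound on $g_\alpha*b$ does not allow one to conclude $z=0$ from $0\le z\le g_\alpha*(bz)$, as $b(t)=Ct^{-\alpha}$ shows. Uniqueness will instead rest on the smallness property \eqref{E:Kato}, an analogue of the Kato condition in potential theory.

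\begin{theorem}\label{T:cont}
Let Assumption~\ref{A} hold and let $(\phi,\mu)$ be a weak solution. Then
\[
\phi\in C([0,T];V)\cap C^{\alpha/2}([0,T];V')\cap L^4(0,T;H^2(\Omega)),\qquad\phi(0)=\phi_0,
\]
and
\begin{equation}\label{E:Kato}
\lim_{\delta\to0}\ \sup_{0\le t\le T}\int_{(t-\delta)_+}^tg_\alpha(t-s)\|\mu(s)\|_V^2\dd s=0 .
\end{equation}
\end{theorem}

The H\"older exponent $\alpha/2$ was found for convex gradient flows in \cite{LS}, and the $L^4(H^2)$ estimate comes from \cite{GGW}.

\begin{proof}
Put $\lambda=C_\Psi+1$ and $\Psi_\lambda(s)=\Psi(s)+\frac\lambda2s^2$. The functional $\F(v)=\E(v)+\frac\lambda2\|v\|_H^2$ is convex, weakly lower semicontinuous on $V$, and dominates a multiple of $\|v\|_V^2$. We set
\[
\xi=\mu+\lambda\phi,\qquad y=\F(\phi),\qquad y_0=\F(\phi_0),\qquad b=1+\|\mu\|_V^2 .
\]

\subsubsection*{Elliptic estimates}
The function $\vartheta=\Psi_\lambda'-\Psi'(0)$ is nondecreasing and vanishes at $0$. Let $\phi^k$ be the truncation of $\phi$ at $\pm k$. Testing the second equation in \eqref{E:weak} with $\vartheta(\phi^k)$ and letting $k\to\infty$ gives $\|\vartheta(\phi)\|_H\le\|\xi-\Psi'(0)\|_H$. So this equation holds for all $\zeta\in V$, and $\phi(t)\in H^2(\Omega)$ satisfies the Neumann condition. Moreover, $(\vartheta(\phi),-\Delta\phi)_H=\lim_k(\nabla\vartheta(\phi^k),\nabla\phi)_H\ge0$, whence $\eps^2\|\Delta\phi\|_H^2\le(\nabla\xi,\nabla\phi)_H$. Thus
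\begin{equation}\label{E:ell}
\|\phi\|_{H^2}^4+\|\Psi'(\phi)\|_H^2+\|\xi\|_V^2+\|\pta\phi\|_{V'}^2\le Cb\qquad\text{a.e.\ in }(0,T).
\end{equation}
By convexity we also have, for a.e.\ $s$,
\begin{equation}\label{E:sub}
y(s)\le\F(v)+(\xi(s),\phi(s)-v)_H\qquad\text{for all }v\in V .
\end{equation}
The choice $v=0$ shows that $y\in L^1(0,T)$.

\subsubsection*{Energy balance}
By (A4), $|\int_\Omega\mu|=|\int_\Omega\Psi'(\phi)|\le C(1+y)$. Testing the first equation with $\xi$ and using the inequalities of Poincar\'e and Young, we obtain
\[
\langle\pta\phi,\xi\rangle_V\le-\tfrac{M_0}2\|\nabla\mu\|_H^2+C(1+y).
\]
Proposition~\ref{P:chain} applies by \eqref{E:sub}, and the Gr\"onwall inequality bounds $y$ in terms of the data. Consequently $C_1-\langle\pta\phi,\xi\rangle_V\ge b/C$ for a suitable constant $C_1$. Define
\[
\sigma=\pi+\big(C_1-\langle\pta\phi,\xi\rangle_V\big)\dd t,\qquad P=g_\alpha*\sigma,\qquad Y=y_0+C_1g_{1+\alpha}.
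\]
Then $b\dd t\le C\sigma$ and
\begin{equation}\label{E:bal}
y+P=Y\qquad\text{a.e.\ in }(0,T).
\end{equation}
By Fatou's lemma, $P$ is lower semicontinuous on $[0,T]$. It is therefore bounded everywhere. In particular, $\sigma$ is finite and $g_\alpha*b\le C$ on $[0,T]$.

We now define $\phi(t)=\phi_0+(g_\alpha*\pta\phi)(t)$ for every $t$. For $s<t$ let $k(r)=g_\alpha(t-r)1_{r<t}-g_\alpha(s-r)1_{r<s}$. Then $\int_0^T|k|\le2g_{1+\alpha}(t-s)$ and $\int_0^T|k|\,b\le C$. The Cauchy--Schwarz inequality and \eqref{E:ell} give
\begin{equation}\label{E:Hol}
\|\phi(t)-\phi(s)\|_{V'}\le C|t-s|^{\alpha/2}.
\end{equation}
Hence $\phi$ is weakly continuous in $V$, and $y=\F(\phi)$ is lower semicontinuous on $[0,T]$.

\subsubsection*{The balance holds at every time}
Lower semicontinuity gives $y+P\le Y$ everywhere, and equality holds at $0$. Fix $t\in(0,T]$. By \eqref{E:ell}, \eqref{E:sub} and \eqref{E:Hol},
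\[
y(s)\le y(t)+C\big((t-s)^\alpha b(s)\big)^{1/2}\qquad\text{for a.e.\ }s<t .
\]
Since $(g_\alpha*b)(t)<\infty$, we have
\[
\frac1\delta\int_{t-\delta}^t(t-s)^\alpha b(s)\dd s\le\int_{t-\delta}^t(t-s)^{\alpha-1}b(s)\dd s\longrightarrow0 .
\]
Thus $\limsup_{\delta\to0}\delta^{-1}\int_{t-\delta}^ty\le y(t)$. Next, the averaged kernel $\delta^{-1}\int_{(\tau-\delta)_+}^\tau g_\alpha$ is at most $g_\alpha(\tau)/\alpha$ and tends to $g_\alpha(\tau)$. Dominated convergence gives $\delta^{-1}\int_{t-\delta}^tP\to P(t)$. Averaging \eqref{E:bal} over $(t-\delta,t)$, we conclude that $y(t)+P(t)\ge Y(t)$.

\subsubsection*{Conclusion}
The lower semicontinuous functions $\frac{\eps^2}2\|\nabla\phi\|_H^2$, $\int_\Omega\Psi_\lambda(\phi)$ and $P$ have the continuous sum $Y$. Hence each of them is continuous. Together with weak continuity in $V$, this proves $\phi\in C([0,T];V)$. Finally, the continuous functions
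\[
P_\delta(t)=\int_{[0,t)}g_\alpha(t-s)\min\{1,(t-s)/\delta\}\dd\sigma(s)
\]
increase to $P$ as $\delta\to0$. The convergence is uniform by Dini's theorem. Since $b\dd t\le C\sigma$, this implies \eqref{E:Kato}.
\end{proof}

\subsection{Uniqueness for Lipschitz mobilities}
The growth condition in the next theorem is satisfied by all polynomial potentials and whenever $\Psi'$ is globally Lipschitz.

\begin{theorem}\label{T:uniq}
Let Assumption~\ref{A} hold and let $m$ be Lipschitz continuous.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $d\le2$ and $|\Psi''(s)|\le Ce^{C|s|}$. Then there is at most one weak solution. If $\phi_{0,n}\to\phi_0$ in $H$ with $\E(\phi_{0,n})$ bounded, and $f_n\to f$ weakly-$*$ in $L^\infty(0,T;H)$, then weak solutions with data $(\phi_{0,n},f_n)$ converge in $C([0,T];H)$ to the weak solution with data $(\phi_0,f)$.
\item Let $d=3$. Then there is at most one weak solution with $\phi\in L^\infty(\OT)$ and $\mu\in L^{8/(3\alpha)}(0,T;V)$.
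\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\phi_i,\mu_i)$, $i=1,2$, be solutions with the same data. Put $\phi=\phi_1-\phi_2$, $m_i=m(\phi_i)$, $q=\Psi'(\phi_1)-\Psi'(\phi_2)$ and $b=1+\|\mu_1\|_V^2+\|\mu_2\|_V^2$. We test the difference of the equations with $\phi$ and integrate by parts, which is allowed since $m_1(\mu_1-\mu_2)\in V$ for a.e.\ $t$. This gives
\[
\langle\pta\phi,\phi\rangle_V=(q-\eps^2\Delta\phi,\ m_1\Delta\phi+\nabla m_1\cdot\nabla\phi)_H-((m_1-m_2)\nabla\mu_2,\nabla\phi)_H .
\]
By Young's inequality and elliptic regularity, there is $c>0$ with
\begin{equation}\label{E:diff}
\langle\pta\phi,\phi\rangle_V+c\|\phi\|_{H^2}^2\le C\Big(\|\phi\|_H^2+\|q\|_H^2+\big\||\nabla\phi_1||\nabla\phi|\big\|_H^2+b^{1/2}\|\phi\|_{L^\infty}\|\nabla\phi\|_H\Big).
\end{equation}
Let $z=\|\phi\|_H^2$, which is continuous by Theorem~\ref{T:cont}. Proposition~\ref{P:chain} gives $z\le2g_\alpha*\langle\pta\phi,\phi\rangle_V$. Let $[0,t_0]$ be the largest interval on which $z$ vanishes, and suppose that $t_0<T$.

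\subsubsection*{One and two dimensions}
By Trudinger's inequality, $e^{C|\phi_i|}\in L^\infty(0,T;H)$ for every $C$, so $\|q\|_H\le C\|\phi\|_{L^\infty}$. By \eqref{E:GN2} and \eqref{E:ell}, the right-hand side of \eqref{E:diff} is at most
\[
Cb^{1/2}\|\phi\|_H\|\phi\|_{H^2}+Cb^{1/4}\|\phi\|_H^{1/2}\|\phi\|_{H^2}^{3/2}\le c\|\phi\|_{H^2}^2+Cbz .
\]
Hence $z\le Cg_\alpha*(bz)$. For small $\delta$, \eqref{E:Kato} shows that the maximum of $z$ on $[t_0,t_0+\delta]$ is at most half of itself. This contradicts the choice of $t_0$.

\subsubsection*{Continuous dependence}
The bounds on $y$ and $g_\alpha*b$ in the proof of Theorem~\ref{T:cont}, and hence \eqref{E:ell} and \eqref{E:Hol}, are uniform in $n$. By the Arzel\`a--Ascoli theorem, a subsequence of the solutions $\phi_n$ converges in $C([0,T];H)$ and a.e. Along a further subsequence, $\mu_n$, $\pta\phi_n$ and $\Psi'(\phi_n)$ converge weakly in $L^2(0,T;V)$, $L^2(0,T;V')$ and $L^2(\OT)$, respectively. Since $m(\phi_n)$ converges boundedly a.e., the limit is a weak solution. By uniqueness, the whole sequence converges.

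\subsubsection*{Three dimensions}
Now $\|q\|_H\le C\|\phi\|_H$, and $V\hookrightarrow L^6(\Omega)$ gives $\|\phi_1\|_{W^{2,6}}\le Cb^{1/2}$. By \eqref{E:GN3}, the right-hand side of \eqref{E:diff} is at most
\[
Cb^{1/2}\|\phi\|_H^{3/4}\|\phi\|_{H^2}^{5/4}\le c\|\phi\|_{H^2}^2+Cb^{4/3}z .
\]
Thus $z\le Cg_\alpha*(b^{4/3}z)$ with $b^{4/3}\in L^{1/\alpha}(0,T)$. For $\alpha=1$ the classical Gr\"onwall lemma applies. For $\alpha<1$, fix a finite $r>1/(1-\alpha)$ and put $J=(t_0,t_0+\delta)$. The Hardy--Littlewood--Sobolev and H\"older inequalities give
\[
\|z\|_{L^r(J)}\le C\|b^{4/3}\|_{L^{1/\alpha}(J)}\|z\|_{L^r(J)} .
\]
For small $\delta$ this forces $z=0$ on $J$, again a contradiction.
\end{proof}

\section{Analysis: Non-Uniqueness}\label{S:non}

For a compact interval $I$ of positive length, let $C_+(I)$ be the set of positive continuous functions on $I$, with the uniform norm. The solutions below take their values in $I$, so the values of $m$ and $\Psi$ outside $I$ are irrelevant. For $d\ge4$ we use the smooth solid torus
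\[
\Omega^d=\big\{(x_1,x_2,x'')\in\R^2\times\R^{d-2}:\ x_1^2+x_2^2+(|x''|-2)^2<1\big\}.
\]

\begin{theorem}\label{T:non}
Let $\alpha\in(0,1]$, $T,\eps>0$, $f=0$ and $\Psi\in C^2(I)$. Let $\Omega$ be any bounded $C^{1,1}$-domain in $\R^3$, or let $\Omega=\Omega^d$ with $d\ge4$. Then there is an open and dense set $\mathcal N\subset C_+(I)$ with the following property. For every $m\in\mathcal N$ there is $\phi_0\in V$ for which \eqref{E:CH} has two weak solutions that differ on every interval $(0,t)$. Both take their values in $I$ and satisfy
\[
\phi\in L^2(0,T;H^2(\Omega)),\qquad\mu\in L^q(0,T;V)\quad\text{for all }q<\frac8{3\alpha}.
\]
\end{theorem}

By the Weierstrass theorem, $\mathcal N$ contains polynomials arbitrarily close to any positive constant. For the Landau potential it follows that Theorem~\ref{T:uniq}(a) fails in every dimension $d\ge3$, and that the exponent in Theorem~\ref{T:uniq}(b) cannot be lowered.

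The proof occupies the rest of the section. It takes place on a bounded $C^{1,1}$-domain $\Omega\subset\R^3$ with $0\in\Omega$. To cover $d\ge4$, we equip $H$ with the measure $\rho\dd x$, where $\rho$ is smooth and positive on $\overline\Omega$; for $d=3$ one takes $\rho=1$. We put
\[
\Delta_\rho=\rho^{-1}\div(\rho\nabla\,\cdot\,),\qquad\mathcal D=\{v\in H^2(\Omega):\ \p_nv=0\text{ on }\p\Omega,\ \Delta_\rho v\in V\},
\]
and study the normalized equation
\begin{equation}\label{E:red}
\langle\pta\varphi,\zeta\rangle_V=\big(\tilde m(\varphi)(\nabla\Delta_\rho\varphi-W(\varphi)\nabla\varphi),\nabla\zeta\big)_H\qquad\text{for all }\zeta\in V .
\end{equation}
Here $\tilde m$ and $W$ are continuous, and $|W|\le\beta_0$ for a given $\beta_0$. Constants may depend on $\alpha,\Omega,\rho,T$ and $\beta_0$. We will introduce a small parameter $R$, and constants that also depend on it are denoted by $C_R$.

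\subsection{Linear estimates}
Let $p=8/\alpha$. For functions with values in a Banach space $X$ we define
\[
[F]_{t,X}=\sup_{0<s\le t}\Big(s^2\int_{s/2}^s\|F\|_X^p\dd\tau\Big)^{1/p}.
\]
This is an averaged form of the bound $\|F(s)\|_X\le Cs^{-3\alpha/8}$. Summation over dyadic intervals shows that $[F]_{t,X}<\infty$ implies $F\in L^q(0,t;X)$ for $q<8/(3\alpha)$, and that $\int_0^t\|F\|_X\le Ct^{1-3\alpha/8}[F]_{t,X}$. For $v$ with values in $\mathcal D$ we set
\[
\tn{v}_t=[\Delta_\rho v]_{t,V}+\esssup_{0<s<t}\big(s^{-\alpha/8}\|v(s)\|_V+s^{\alpha/8}\|v(s)\|_{H^2}\big).
\]
By \eqref{E:GN3}, $\|v\|_{L^\infty(\Omega_t)}\le C\tn v_t$.

\begin{lemma}\label{L:lin}
There are $\kappa_0\in(0,1]$ and $C$ such that the following holds for all $t\le T$. Let $a,\beta$ be measurable with $|a|\le\kappa_0$ and $|\beta|\le2\beta_0$, and let $[F]_{t,V'}<\infty$. Then the problem
\begin{equation}\label{E:lin}
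\langle\pta v,\zeta\rangle_V=((1+a)\nabla\Delta_\rho v-\beta\nabla v,\nabla\zeta)_H+\langle F,\zeta\rangle_V\qquad\text{for all }\zeta\in V
\end{equation}
on $(0,t)$, with initial value zero, has exactly one solution with $\tn v_t<\infty$. It satisfies $\tn v_t\le C[F]_{t,V'}$. The same holds on $\R^3$ with $\rho=1$ and $a=\beta=0$.
\end{lemma}

\begin{proof}
First let $a=\beta=0$. The operator $B=\Delta_\rho^2$ is self-adjoint and nonnegative in $V'$, with domain $\mathcal D$. The domain of $B^{1/2}$ is $V$, and that of $B^{3/4}$ is $\{v\in H^2:\p_nv=0\}$. By the spectral theorem, the unique solution is $v=\mathcal G*F$ with $\mathcal G(s)=s^{\alpha-1}e_\alpha(s^\alpha B)$. From \eqref{E:ML} we get
\[
\|B^\theta\mathcal G(s)\|\le Cs^{\alpha(1-\theta)-1},\qquad0\le\theta\le1 .
\]
The map $F\mapsto Bv$ has the symbol $M(\tau)=B((i\tau)^\alpha+B)^{-1}$. Since $\operatorname{Re}(i\tau)^\alpha\ge0$, we have $\|M(\tau)\|\le1$ and $\|\tau M'(\tau)\|\le1$. By Mikhlin's theorem in Hilbert spaces \cite[Theorem 6.1.6]{BL}, this map is bounded on $L^p(0,T;V')$.

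To estimate $v$ on $(s/2,s)$, we split $F$ at the time $s/4$. The early part contributes at most $Cs^{\alpha(5/8-\theta)}[F]_{s,V'}$ to $\|B^\theta v\|_{V'}$. The late part has $L^p$-norm at most $Cs^{-2/p}[F]_{s,V'}$. For $\theta=1$ we apply the $L^p$-bound to it. For $\theta\le\frac34$ we have $\alpha(1-\theta)>1/p$, and H\"older's inequality again gives a contribution $Cs^{\alpha(5/8-\theta)}[F]_{s,V'}$. The cases $\theta\in\{0,\frac12,\frac34,1\}$ yield the estimate, on $\Omega$ as well as on $\R^3$.

For small $\kappa_0$, the term containing $a$ is included by a Neumann series. We include $\beta$ by Picard iteration. Successive differences $d_n$ satisfy
\[
\tn{d_{n+1}}_s^p\le C[\nabla d_n]_{s,H}^p\le C\int_0^s\tn{d_n}_\tau^p\dd\tau,\qquad s\le t .
\]
This gives convergence, uniqueness and the estimate.
\end{proof}

\subsection{The step profile and the kernel}
Let $S$ be the odd function on $\R$ for which $S'$ has the Fourier transform $2E_\alpha(-\xi^4)$. Then $S(x/t^{\alpha/4})$ solves $\pta u+\p_x^4u=0$ with initial value $\sgn x$. By \eqref{E:ML}, the function $\p_\xi^k(\xi^jE_\alpha(-\xi^4))$ is integrable whenever $k\ge j-2$. Hence $S\in C^3(\R)\cap C^\infty(\R\setminus\{0\})$, and $S-\sgn$ decays rapidly at infinity together with all its derivatives.

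\begin{lemma}\label{L:step}
We have $c_0:=\max S>1$. The set $\mathcal M=\{S=c_0\}$ is finite and does not contain $0$. At each of its points, $S''<0$ and $S'''\ne0$.
\end{lemma}

\begin{proof}
The second derivative of $E_\alpha(-\xi^4)$ vanishes at $0$, so
\[
\int_0^\infty z(1-S(z))\dd z=\frac12\int_0^\infty z^2S'(z)\dd z=0 .
\]
Since $S(0)=0$, it follows that $c_0>1$. Thus $\mathcal M$ is compact and $0\notin\mathcal M$.

Let $z>0$ with $|S(z)|=c_0$. Put $v(x,t)=S(x/t^{\alpha/4})-1$ for $x\ge z$, and use the inner product of $L^2(z,\infty)$. The function $v$ is smooth and vanishes to infinite order at $t=0$. The norm $\|v(t)\|$ is nondecreasing, because
\[
\|v(t)\|^2=t^{\alpha/4}\int_{z/t^{\alpha/4}}^\infty(S-1)^2\dd x .
\]
We claim that $(\pta v(1),v(1))\ge0$. This is clear for $\alpha=1$. For $\alpha<1$ it follows from the Cauchy--Schwarz inequality and
\[
\pta v(1)=g_{1-\alpha}(1)v(1)+\int_0^1|g_{1-\alpha}'(1-s)|\,(v(1)-v(s))\dd s .
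\]
We multiply $\pta v+\p_x^4v=0$ by $v$ at $t=1$ and integrate by parts twice. Since $S'(z)=0$,
\[
(S(z)-1)S'''(z)=(\pta v(1),v(1))+\int_z^\infty|S''|^2\dd x>0 .
\]
The inequality is strict because $S$ is not constant on $[z,\infty)$. As $S$ is odd, $S'''\ne0$ on all of $\mathcal M$. At a maximum point this forces $S''<0$. So the points of $\mathcal M$ are isolated.
\end{proof}

Let $G$ be the radial function on $\R^3$ with Fourier transform $e_\alpha(|\xi|^4)$, and write $\nabla G(x)=\gamma(|x|)\,x/|x|$. On $\R^3$, the operator $\mathcal G(t)$ is the convolution with $t^{\alpha/4-1}G(x/t^{\alpha/4})$. By \eqref{E:ML}, $\nabla G$ is globally Lipschitz and $|\gamma(r)|\le C\min\{r,1/r\}$. We define
\[
\ell(\sigma)=\frac{1-\sigma^{\alpha/4}}{(1-\sigma)^{\alpha/4}}\le(1-\sigma)^{1-\alpha/4},\qquad K(r)=\int_0^1\frac{\gamma(r\ell(\sigma))}{1-\sigma}\dd\sigma .
\]

\begin{lemma}\label{L:K}
The zeros of $K$ in $(0,\infty)$ are isolated.
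\end{lemma}

\begin{proof}
With $j_0(s)=\sin s/s$, Fourier inversion gives
\[
\gamma(r)=\frac1{2\pi^2}\int_0^\infty\xi^3j_0'(r\xi)e_\alpha(\xi^4)\dd\xi=\frac1{2\pi^2r^4}\int_0^\infty s^3j_0'(s)\,e_\alpha(s^4/r^4)\dd s .
\]
We have $|j_0'(s)|\le s$. By \eqref{E:ML}, the last expression is holomorphic in the sector $|\arg r|<\pi/16$ and bounded there by $C|r|$. Hence $K$ is holomorphic in this sector. The first expression gives $\gamma'(0)=-\frac1{6\pi^2}\int_0^\infty\xi^4e_\alpha(\xi^4)\dd\xi<0$. Therefore $K(r)/r\to\gamma'(0)\int_0^1\ell(\sigma)(1-\sigma)^{-1}\dd\sigma<0$ as $r\to0$, so $K\not\equiv0$.
\end{proof}

Let $z_-$ and $z_+$ be points of $\mathcal M$ of smallest and largest modulus; they may coincide. By Lemma~\ref{L:K} we can fix $y^*\in\R^3$ with
\begin{equation}\label{E:ystar}
y_1^*=z_-,\qquad|y^*|>|z_+|,\qquad K(|y^*|)\ne0 .
\end{equation}

\subsection{A self-similar solution with a flat maximum}
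Let $\mathcal C=\{\omega\in\mathbb S^2:y^*\cdot\omega=z_+\}$. This is a circle of positive radius in a plane that misses the origin, so it spans $\R^3$. With $\dd\omega$ the normalized arc length on $\mathcal C$, define
\[
\Sigma(y)=\int_{\mathcal C}S(y\cdot\omega)\dd\omega,\qquad Q(X)=\frac{|S''(z_-)|}2X_1^2+\frac{|S''(z_+)|}2\int_{\mathcal C}(\omega_2X_2+\omega_3X_3)^2\dd\omega .
\]
The form $Q$ is positive definite. For small $R>0$, choose a probability measure $\nu$ on $SO(3)$ with a smooth density supported in $\{|O-\mathrm{Id}|\le R^{15}\}$, and set
\[
\Phi^0(y)=S(y_1)+R^{12}\Sigma(y),\qquad\Phi(y)=\int_{SO(3)}\Phi^0(Oy)\dd\nu(O),\qquad\varphi_L(x,t)=\Phi(x/t^{\alpha/4}).
\]
We also put
\[
c=(1+R^{12})c_0,\qquad U=R^{14},\qquad L_R=\operatorname{diag}(R^7,R,R),\qquad D(\Lambda)=y^*+L_RB_\Lambda,
\]
where $B_\Lambda$ is the ball of radius $\Lambda$ about $0$. Note that $\det L_R=R^9$, $|\Phi|\le c$ and $|\nabla\Delta\Phi|\le2\|S'''\|_\infty$.

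\begin{lemma}\label{L:prof}~
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $\varphi_L$ solves $\pta\varphi_L+\Delta^2\varphi_L=0$ on $\R^3$. Its initial value $\Theta$ is homogeneous of degree zero and smooth away from the origin, and
\begin{equation}\label{E:phiL}
\|\varphi_L(t)\|_{H^j(\Omega)}\le C_R\,t^{-\alpha(2j-3)_+/8},\qquad j=1,2,3 .
\end{equation}
\item For every $\Lambda$ there is $\Lambda'$ such that $\{\Phi\ge c-\Lambda U\}\subset D(\Lambda')$ for all small $R$.
\item As $R\to0$, locally uniformly in $X\in\R^3$,
\[
\frac{c-\Phi(y^*+L_RX)}U\longrightarrow Q(X),\qquad\nabla\Delta\Phi(y^*+L_RX)\longrightarrow S'''(z_-)e_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\varphi_L$ is a superposition of the plane waves $S(x\cdot\omega/t^{\alpha/4})$. So it solves the equation, and $\Theta$ is the same superposition of the functions $\sgn(x\cdot\omega)$. Derivatives of $\Phi$ and $\Theta$ along rotations can be moved onto the density of $\nu$. Derivatives of $\Phi$ along dilations produce the bounded functions $z^jS^{(j)}(z)$. Hence $\Theta$ is smooth away from $0$, and $|\nabla^j\Phi(y)|\le C_R(1+|y|)^{-j}$ for $j\le3$. Integration gives \eqref{E:phiL}.

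(ii) We first show that $y^*$ is the only point with $S(y_1)=\Sigma(y)=c_0$. If $\Sigma(y)=c_0$, then $y\cdot\omega\in\mathcal M$ for all $\omega\in\mathcal C$. As $\mathcal M$ is finite, $y\cdot\omega$ is constant on $\mathcal C$. Hence $y=\lambda y^*$ with $\lambda z_+\in\mathcal M$, which gives $|\lambda|\le1$. If also $S(y_1)=c_0$, then $\lambda z_-\in\mathcal M$, which gives $|\lambda|\ge1$. The value $\lambda=-1$ is excluded because $S$ is odd.

Every plane through the origin meets $\mathcal C$ in at most two points. Dominated convergence therefore gives $\limsup_{|y|\to\infty}\Sigma(y)\le1<c_0$. Now let $\Phi^0(y)\ge c-\Lambda U$. Then
\[
c_0-S(y_1)\le\Lambda R^{14},\qquad c_0-\Sigma(y)\le\Lambda R^2 .
\]
By compactness, such points tend to $y^*$ uniformly as $R\to0$. We have $S''(z_-)<0$, and the Hessian of $\Sigma$ at $y^*$ is the negative definite matrix $S''(z_+)\int_{\mathcal C}\omega\otimes\omega\dd\omega$. Hence $|y_1-y_1^*|\le CR^7$ and $|y-y^*|\le CR$, with $C$ depending on $\Lambda$. Finally, if $\Phi(y)\ge c-\Lambda U$, then $\Phi^0(Oy)\ge c-\Lambda U$ for some $O$ with $|O-\mathrm{Id}|\le R^{15}$, and the claim follows.

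(iii) The first limit holds for $\Phi^0$ by Taylor expansion, and $\Phi-\Phi^0=O(R^{15})$ locally uniformly. The second follows from the continuity of $S'''$.
\end{proof}

\subsection{The response to a change of mobility}
Let $a$ be bounded and measurable, with $a(\cdot,t)$ supported in $t^{\alpha/4}D$ for some $D=D(\Lambda)$. Let $u_1$ be the solution on $\R^3$ of
\begin{equation}\label{E:u1}
\pta u_1+\Delta^2u_1=-\div(a\nabla\Delta\varphi_L)
\end{equation}
with initial value zero. In the convolution formula for $u_1$ we substitute $s=t\sigma$ and $x'=s^{\alpha/4}y'$. All powers of $t$ cancel, and we obtain
\begin{equation}\label{E:rep}
u_1(t^{\alpha/4}y,t)=-\int_0^1\!\!\int_DN(y,y',\sigma)\cdot\nabla\Delta\Phi(y')\;a\big((t\sigma)^{\alpha/4}y',t\sigma\big)\dd y'\dd\sigma,
\end{equation}
where
\[
N(y,y',\sigma)=\frac1{1-\sigma}\nabla G\Big(\frac{y-\sigma^{\alpha/4}y'}{(1-\sigma)^{\alpha/4}}\Big).
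\]
Put $n(\sigma)=S'''(z_-)N_1(y^*,y^*,\sigma)$. Then $|n(\sigma)|\le C(1-\sigma)^{-\alpha/4}$. By Lemma~\ref{L:step} and \eqref{E:ystar},
\begin{equation}\label{E:nbar}
\bar n:=\int_0^1n\dd\sigma=S'''(z_-)\frac{z_-}{|y^*|}K(|y^*|)\ne0 .
\end{equation}

\begin{lemma}\label{L:resp}
There is $C_N$ such that $\int_0^1|N(y,y',\sigma)|\dd\sigma\le C_N$ for all $y\in\R^3$ and $|y'|\le|y^*|+1$. For fixed $\Lambda$ and $D=D(\Lambda)$,
\[
\lim_{R\to0}\ \sup_{y\in D}\ R^{-9}\int_D\int_0^1\big|N(y,y',\sigma)\cdot\nabla\Delta\Phi(y')-n(\sigma)\big|\dd\sigma\dd y'=0 .
\]
\end{lemma}

\begin{proof}
Let $N^0(x,\sigma)=(1-\sigma)^{-1}\nabla G(x/(1-\sigma)^{\alpha/4})$. Since $\nabla G$ is Lipschitz,
\begin{equation}\label{E:N0}
|N(y,y',\sigma)-N^0(y-y',\sigma)|\le C|y'|(1-\sigma)^{-\alpha/4}.
\end{equation}
The substitution $r=|x|(1-\sigma)^{-\alpha/4}$ gives, for each component and $x\neq0$,
\begin{equation}\label{E:N1}
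\int_0^1|N_i^0(x,\sigma)|\dd\sigma\le\frac4\alpha\frac{|x_i|}{|x|}\int_0^\infty|\gamma(r)|\frac{\dd r}r\le C\frac{|x_i|}{|x|}.
\end{equation}
As $N^0(0,\sigma)=0$, this proves the first claim.

By the first claim and Lemma~\ref{L:prof}(iii), we may replace $\nabla\Delta\Phi$ by $S'''(z_-)e_1$ in the second. Fix $\tau\in(0,1)$ and let $y,y'\in D$. For $\sigma\le1-\tau$ we use the Lipschitz continuity of $\nabla G$, and for $\sigma>1-\tau$ we use \eqref{E:N0} and \eqref{E:N1}. This yields
\[
\int_0^1|N_1(y,y',\sigma)-N_1(y^*,y^*,\sigma)|\dd\sigma\le C\Big(R\tau^{-1-\alpha/4}+\tau^{1-\alpha/4}+\frac{|y_1-y_1'|}{|y-y'|}\Big).
\]
Write $y=y^*+L_RX$ and $y'=y^*+L_RX'$. The last quotient is at most $CR^6/|(X_2-X_2',X_3-X_3')|$, so its integral over $X'\in B_\Lambda$ is at most $CR^6$. We let $R\to0$ and then $\tau\to0$.
\end{proof}

\subsection{Construction of two solutions}
The set on which $\Phi$ is within $O(U)$ of its maximum has volume of order $R^9$. By \eqref{E:rep}, changing the mobility by $R^5$ on this set moves the solution by an amount of order $R^{14}=U$. We choose the change so that this displacement reproduces itself.

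\begin{proposition}\label{P:two}
Let $T,\beta_0,\delta>0$. There are $\varphi_0\in V\cap L^\infty(\Omega)$, a function $a_*\in C_c^\infty(\R)$ with $|a_*|\le\delta$, and $\eta,L>0$ with the following property. If $\tilde m,W\in C^0(\R)$ satisfy $|\tilde m-1-a_*|\le\eta$ and $|W|\le\beta_0$, then \eqref{E:red} has two solutions with initial value $\varphi_0$ that differ on every interval $(0,t)$. Both belong to $L^\infty(0,T;V)$, take their values in $\mathcal D$ for a.e.\ $t$, and satisfy $|\varphi|\le L$ and $[\Delta_\rho\varphi]_{T,V}<\infty$.
\end{proposition}

\begin{proof}
We choose, in this order, a function $h$, constants $\Lambda_0,\Lambda,\Lambda_1$, a small number $r$, the parameter $R$, and finally $T_0$ and $\eta$. The symbol $o(1)$ refers to $R\to0$. It is uniform in the remaining variables and does not depend on $T_0$ or $\eta$.

\subsubsection*{The mobility}
For $h\in C_c^\infty(\frac14,\frac34)$ put $\theta(s)=\int_{\R^3}h(s-Q(X))\dd X$. Then $\theta(s)=0$ for $s\le\frac14$. For $s>\frac34$ we have $\theta(s)=c_Q\int h(\tau)(s-\tau)^{1/2}\dd\tau$ with a constant $c_Q>0$. Thus $\theta(1)$ and $\theta'(1)$ are linearly independent functionals of $h$. By \eqref{E:nbar} we can fix $h$ with $-\bar n\theta(1)=1$ and $\theta'(1)=0$. For $j\in\{0,1\}$ it follows that
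\begin{equation}\label{E:theta}
-\bar n\theta(j)=j,\qquad|\theta(s)-\theta(j)|\le C|s-j|^2\quad\text{for }|s-j|\le\tfrac18 .
\end{equation}
We set $a_*(s)=R^5h((s-c)/U)$. We take $R$ and $\eta$ so small that $R^5\|h\|_\infty+\eta\le\min\{\kappa_0,\delta\}$.

\subsubsection*{The sets}
By Lemma~\ref{L:prof}(ii), there is $\Lambda_0$ with $\{\Phi\ge c-2U\}\subset D(\Lambda_0)$ for small $R$. We enlarge it so that $\{Q\le2\}\subset B_{\Lambda_0}$. Put
\[
\Lambda=2+2C_N\|S'''\|_\infty\|h\|_\infty|B_{\Lambda_0}|,
\]
and choose $\Lambda_1\ge\Lambda_0$ with $\{\Phi\ge c-\Lambda U\}\subset D:=D(\Lambda_1)$ for small $R$. Fix $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ near $0$, and put $\varphi_0=\chi\Theta$. Since $|\nabla\Theta|\le C_R/|x|$ and the dimension is three, $\varphi_0\in V$. Let $T_0\le T$ be so small that $\chi=1$ on $t^{\alpha/4}D$ for $t\le T_0$.

For $j\in\{0,1\}$ and $0<r\le\frac18$, let $\K_j$ be the set of all $u\in L^2(\OT)$ with the following properties for a.e.\ $t\in(0,T_0)$:
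\begin{enumerate}[label=(K\arabic*)]
\item $|u(t)|\le\Lambda U$ a.e.\ in $\Omega$;
\item there is $s(t)\in[j-r,j+r]$ such that $|u(t)-s(t)U|\le r^2U$ a.e.\ in $t^{\alpha/4}D$.
\end{enumerate}
These sets are nonempty, closed and convex. For a.e.\ $t<T_0$, an element of $\K_0$ and an element of $\K_1$ differ by at least $U/2$ on $t^{\alpha/4}D$.

\subsubsection*{The fixed point map}
Given $u\in L^2(\OT)$, put
\[
\varphi=\chi\varphi_L+u,\qquad a=a_*(\varphi),\qquad a'=\tilde m(\varphi)-1-a,\qquad\beta=\tilde m(\varphi)W(\varphi).
\]
For a function $\psi$ on $\R^3\times(0,T)$ define the residual by
\[
\langle\Res\psi,\zeta\rangle_V=\big((1+a+a')\nabla\Delta_\rho(\chi\psi)-\beta\nabla(\chi\psi),\nabla\zeta\big)_H-\langle\pta(\chi\psi),\zeta\rangle_V .
\]
By Lemma~\ref{L:prof}(i), $[\Res\varphi_L]_{T,V'}\le C_R$. Let $\T u$ be the solution of \eqref{E:lin} with the coefficients $a+a'$ and $\beta$ and with $F=\Res\varphi_L$. Then $\tn{\T u}_T\le C_R$, independently of $u$, $\tilde m$ and $W$. If $u=\T u$, then $\varphi$ solves \eqref{E:red} with initial value $\varphi_0$ and has the asserted regularity, with $L=c+C_R$.

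The range of $\T$ is bounded in $L^2(0,T;V)$, and its fractional derivatives are bounded in $L^2(0,T;V')$. Since $\T u=g_\alpha*\pta\T u$, time translations are equicontinuous in $L^2(0,T;V')$. Hence the range is relatively compact in $L^2(\OT)$, see \cite{Simon}. If $u_n\to u$ in $L^2(\OT)$, then along a subsequence the coefficients converge boundedly a.e. Every limit point of $\T u_n$ therefore has finite norm $\tn{\cdot}_T$ and solves the linear problem for $u$. By uniqueness in Lemma~\ref{L:lin}, $\T$ is continuous. By Schauder's theorem, it remains to prove that $\T\K_j\subset\K_j$.

\subsubsection*{The leading term}
Let $u\in\K_j$ and $t<T_0$. Outside $t^{\alpha/4}D$ we have $\chi\varphi_L<c-\Lambda U$, so $a=0$ there by (K1). In $t^{\alpha/4}D$ we have $u\le2U$ by (K2). Hence $a(\cdot,t)$ is supported in $t^{\alpha/4}D(\Lambda_0)$. Let $u_1$ solve \eqref{E:u1}. From \eqref{E:rep}, Lemma~\ref{L:resp} and $R^5R^9=U$ we get
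\begin{equation}\label{E:u1sup}
|u_1|\le(\Lambda-2)U .
\end{equation}
Next, consider
\[
Z(t)=R^{-9}\int_Dh\Big(\frac{\Phi(y')-c+u(t^{\alpha/4}y',t)}U\Big)\dd y' .
\]
We substitute $y'=y^*+L_RX$. The integrand vanishes unless $X\in B_{\Lambda_0}$. By Lemma~\ref{L:prof}(iii), (K2) and \eqref{E:theta},
\[
|Z(t)-\theta(j)|\le|\theta(s(t))-\theta(j)|+Cr^2+o(1)\le Cr^2+o(1).
\]
Put $s_1(t)=-\int_0^1n(\sigma)Z(t\sigma)\dd\sigma$. Then \eqref{E:rep}, Lemma~\ref{L:resp} and \eqref{E:theta} give
\[
\sup_{y\in D}|u_1(t^{\alpha/4}y,t)-s_1(t)U|=o(1)U,\qquad|s_1(t)-j|\le C_2r^2+o(1),
\]
where $C_2$ is independent of $r$ and $R$. We fix $r$ with $C_2r\le\frac12$. For small $R$ we then have
\begin{equation}\label{E:u1D}
|s_1(t)-j|\le r,\qquad|u_1(t)-s_1(t)U|\le\tfrac12r^2U\quad\text{in }t^{\alpha/4}D .
\end{equation}

\subsubsection*{The remainder}
The size and support of $a$ give
\[
\|a\nabla\Delta\varphi_L(t)\|_{L^2}\le CR^5R^{9/2}t^{-3\alpha/8},\qquad\|a\nabla\Delta\varphi_L(t)\|_{L^{6/5}}\le Ct^{-\alpha/8}.
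\]
By Lemma~\ref{L:lin} on $\R^3$, we have $\tn{u_1}_{T_0}\le CR^{19/2}$. Put $\psi=\varphi_L+u_1$. By \eqref{E:phiL}, $\|\psi(t)\|_{H^2(\Omega)}\le C_Rt^{-\alpha/8}$. On $(0,T_0)$, the function $u_2=\T u-\chi u_1$ solves \eqref{E:lin} with the same coefficients as $\T u$ and with $F=\Res\psi$.

Testing the equation of $\psi$ on $\R^3$ with $\chi\rho\zeta$ gives
\[
\langle\pta(\chi\psi),\zeta\rangle_V=(\chi\nabla\Delta\psi+a\nabla\Delta\varphi_L,\nabla\zeta)_H+\int_\Omega\zeta\,(\nabla\Delta\psi+a\nabla\Delta\varphi_L)\cdot\nabla(\chi\rho)\dd x .
\]
In the last integral we integrate the term with $\nabla\Delta\psi$ by parts once, and we use $V\hookrightarrow L^6(\Omega)$ for the other term. This bounds the integral by $C_Rt^{-\alpha/8}\|\zeta\|_V$. Furthermore,
\[
\|\nabla\Delta_\rho(\chi\psi)-\chi\nabla\Delta\psi\|_H+\|\beta\nabla(\chi\psi)\|_H\le C\|\psi\|_{H^2(\Omega)} .
\]
Since $\chi a=a$, we arrive at
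\[
\|\Res\psi(t)\|_{V'}\le C\|a\nabla\Delta u_1\|_H+C\|a'\chi\nabla\Delta\psi\|_H+C_Rt^{-\alpha/8}.
\]
We have $|a|\le CR^5$ and $|a'|\le\eta$. Lemma~\ref{L:lin} now yields
\[
\|u_2\|_{L^\infty(\Omega_{T_0})}\le CR^{29/2}+C_R(\eta+T_0^{\alpha/4})=CR^{1/2}U+C_R(\eta+T_0^{\alpha/4}).
\]
We fix $R$ small, and then $\eta$ and $T_0$ small, so that $|u_2|\le\frac12r^2U$. By \eqref{E:u1sup} and \eqref{E:u1D}, the function $\T u=\chi u_1+u_2$ satisfies (K1) and (K2). Thus $\T$ has a fixed point in each of $\K_0$ and $\K_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:non}]
For $d=3$ we take $\rho=1$ and translate $\Omega$ so that it contains $0$. For $d\ge4$ we work on the unit ball of $\R^3$ with $\rho=(x_3+2)^{d-3}$. A weak solution of the weighted problem, evaluated at $(x_1,x_2,|x''|-2)$, is a weak solution on $\Omega^d$ with the same regularity. This is seen by averaging test functions over the rotations of $x''$.

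Let $m_0\in C_+(I)$ and let $\delta>0$ be small. Fix an interior point $\bar c$ of $I$, and put $M=m_0(\bar c)$ and $\tau=(M\eps^2)^{1/\alpha}$. For $A>0$, the substitution $\phi(x,t)=\bar c+A\varphi(x,\tau t)$ turns \eqref{E:CH} into \eqref{E:red} with
\[
\tilde m(s)=m(\bar c+As)/M,\qquad W(s)=\eps^{-2}\Psi''(\bar c+As).
\]
We apply Proposition~\ref{P:two} with the final time $\tau T$ and $\beta_0=1+\eps^{-2}\max_I|\Psi''|$. We enlarge $L$ so that $a_*$ is supported in $[-L,L]$. Choose $A$ so small that $\bar c+A[-L,L]\subset I$ and $|m_0-M|\le M\eta/2$ on this interval. The function
\[
m_*(s)=m_0(s)+Ma_*((s-\bar c)/A)
\]
belongs to $C_+(I)$ and is within $M\delta$ of $m_0$.

Let $m\in C_+(I)$ with $\|m-m_*\|_\infty<M\eta/2$. Then $|\tilde m-1-a_*|\le\eta$ and $|W|\le\beta_0$ on $[-L,L]$. These bounds persist when $\tilde m$ and $W$ are extended continuously by constants. Proposition~\ref{P:two} provides two solutions with values in $[-L,L]$. They give two weak solutions of \eqref{E:CH} with values in $I$, the datum $\phi_0=\bar c+A\varphi_0$, and the stated regularity. The union of these open neighborhoods of $m_*$, over all $m_0$ and $\delta$, is the required set $\mathcal N$.
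\end{proof}

\subsection{Degenerate mobility}
For degenerate mobilities, solutions are defined in \cite{EG} and \cite[Theorem 3]{FRW} as pairs $(\phi,J)$. There $|\phi|\le1$, $\phi\in L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega))$, and the flux $J\in L^2(\OT)^d$ equals $-m(\phi)\nabla\mu$ in a weak sense.

\begin{corollary}
Let $\alpha,T,\eps,f$ and $\Omega$ be as in Theorem~\ref{T:non}. Let $k\ge1$, and let $\Psi$ be the Landau, Flory--Huggins or double-obstacle potential. There are polynomials $P$, arbitrarily close to $1$ on $[-1,1]$, such that the problem with mobility $m(s)=(1-s^2)^kP(s)$ has two different solutions with the same initial datum.
\end{corollary}

\begin{proof}
Take $I=[-\frac12,\frac12]$, on which all three potentials are smooth. The functions $P\in C_+([-1,1])$ for which $(1-s^2)^kP$, restricted to $I$, belongs to $\mathcal N$ form an open and dense set. This set contains polynomials arbitrarily close to $1$. The solutions of Theorem~\ref{T:non}, together with $J=-m(\phi)\nabla\mu$, belong to the class described above.
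\end{proof}

\begin{remark}
Some cases are not decided here. For $d\le2$ we do not treat mobilities that are merely continuous or that degenerate. For $d\ge3$ we do not know whether a prescribed mobility such as $1-s^2$ admits two solutions. Our three-dimensional datum is smooth except at one point, where it is discontinuous, and global uniqueness for smooth data remains open.
\end{remark}

\end{document}
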